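\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\To}{\Rightarrow}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HSLat}{\mathsf{HSLat}}
\newcommand{\cond}[1]{\textup{(#1)}}
\newcommand{\SH}{\cond{SH}}
\newcommand{\SSH}{\cond{SSH}}
\newcommand{\W}{\cond{W}}
\newcommand{\NH}{\cond{NH}}
\newcommand{\SP}{\cond{SP}}
\newcommand{\AC}{\cond{AC}}
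\newcommand{\ToN}{\cond{ToN}}
\newcommand{\Ar}{\cond{Ar}}
\newcommand{\NU}{\cond{NU}}
\newcommand{\ACC}{\cond{ACC}}
\newcommand{\NC}{\cond{NC}}
\newcommand{\Acc}{\cond{AA}}
\newcommand{\CA}{\cond{CA}}

\begin{document}

\title[The hierarchy of categorical-algebraic conditions]{The hierarchy of categorical-algebraic conditions\\ on semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all logical relations between thirteen categorical-algebraic conditions on a semi-abelian variety. They include \emph{Smith is Huq} and its strengthenings (SSH) and (W), normality of Higgins commutators, strong protomodularity, algebraic coherence, action accessibility and the existence of normalisers. Exactly $161$ of the $8192$ conceivable combinations occur, and each of them occurs in a variety generated by a finite algebra.

In particular, \emph{Smith is Huq} does not imply (SSH), even for an arithmetical, action accessible variety in which normality is transitive, and (W) does not imply algebraic coherence. This answers questions raised by García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne in their study of Heyting semilattices, and we answer their remaining questions as well. The proof rests on criteria which read off properties of a whole variety from the subalgebras of a finite generator.
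\end{abstract}

\subjclass[2020]{18E13, 08B10, 08A30, 03G25}
\keywords{Semi-abelian variety, Smith is Huq condition, algebraic coherence, action accessibility, strong protomodularity, normaliser, Higgins commutator, arithmetical variety}

\maketitle

\section{Introduction}

A \defn{semi-abelian} category is a pointed, Barr-exact and Bourn-protomodular category with binary coproducts~\cite{JMT}. These axioms give the diagram lemmas of homological algebra, but most results about actions, commutators and cohomology need something more. The extra axioms introduced for this purpose are known as \defn{categorical-algebraic conditions}. We consider the following thirteen, whose definitions are recalled in Section~\ref{sec:prelim}.
\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
\SH & Smith is Huq & \Ar & arithmeticity\\
\SSH & strong Smith is Huq & \NU & normality of unions\\
\W & independence of weights & \Acc & action accessibility\\
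\NH & normality of Higgins commutators & \ACC & existence of centralisers\\
\SP & strong protomodularity & \NC & normal subobjects have\\
\AC & algebraic coherence & & \quad normal centralisers\\
\ToN & transitivity of normality & \CA & cosmash associativity
\end{tabular}
\end{center}
We call the set of those conditions which a variety satisfies its \defn{profile}.

The known implications between the conditions were found one at a time, see for instance~\cite{BG,BJ,BGr15,MFVdL,acc}, and the known non-implications come from individual examples. Cigoli, Gray and Van der Linden showed that \SH{} and \NH{} are independent~\cite{CGV}. The independence of \SP{} and a weak form of \NH{} is in~\cite{GrayVdL}. Skew braces satisfy \SP{} but neither \Acc{} nor \NH{}~\cite{AS,SV}.

García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne~\cite{HSLat} computed the profile of the variety $\HSLat$ of Heyting semilattices: it consists of everything except \W, \AC, \NU, \Acc{} and \CA. This invalidated the example given in~\cite{MFVdL} to separate \SH{} from \SSH. They asked whether these two conditions are equivalent, whether \SSH{} follows from \Ar, from \ToN{} or from \SP, and whether \W{} implies \AC. Later, the same authors showed that equationally linear Heyting semilattices satisfy everything except \NU, \Acc{} and \CA{}~\cite{EL}.

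In this paper we determine all profiles.

\begin{theorem}\label{thm:main}
A set of conditions from the above list is the profile of a semi-abelian variety if and only if it is closed under the following implications.
\begin{align*}
\CA&\To\AC,\ \NU,\ \W & \ToN&\To\SP,\ \NH\\
\AC&\To\SP,\ \SSH,\ \NH,\ \ACC & \Ar&\To\SH,\ \NH\\
\NU&\To\SP,\ \SSH,\ \Acc,\ \ACC & \Acc&\To\SH,\ \NC\\
\W&\To\SSH,\ \ACC,\ \NC & \SP&\To\SH\\
\CA+\Ar&\To\ToN & \SSH&\To\SH
\end{align*}
There are exactly $161$ such sets. Each of them is the profile of a variety of $\Omega$-groups generated by one finite algebra.
\end{theorem}

Thus any question of the form ``do these conditions together imply one of those?'' can be decided by inspection. Here are some instances.

\begin{corollary}\label{cor:main}
Among finitely generated semi-abelian varieties:
\begin{enumerate}
\item \SH{} does not imply \SSH. Nor does the conjunction of \Ar, \ToN, \SP, \Acc{} and \ACC.
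\item \W{} does not imply \AC, even together with \Ar, \ToN{} and \NU. It implies neither \SP{} nor \NH.
\item Action accessibility implies none of \SP, \SSH, \NH, \ACC{} and \NU.
\item In an algebraically coherent variety, the centraliser of a normal subobject need not be normal.
\end{enumerate}
\end{corollary}

Most of the implications in Theorem~\ref{thm:main} are known, and the others have short proofs (Section~\ref{sec:implications}). The content of the theorem is that there are no further ones. For each condition we therefore need a variety in which it fails while as many as possible of the others hold. A failure can be seen in one small algebra, but the conditions that are to hold must be checked on the entire variety. For conditions on commuting subalgebras, the subdirectly irreducible members suffice (Section~\ref{sec:reductions}). This is not so for \AC, \NU{} and \Acc, since normality cannot be tested one quotient at a time.

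Our main tools deal with this difficulty for expansions of Boolean rings. Theorem~\ref{thm:AC} is a criterion for algebraic coherence, and Theorem~\ref{thm:AANU} is a criterion for action accessibility and for normalisers. They rely on Jónsson's Lemma~\cite{Jonsson} and on a reduction to pairs of quotients in the spirit of Baker and Pixley~\cite{BP}. With these criteria, all the varieties we need are generated by algebras with at most eight elements (Sections~\ref{sec:arith} and~\ref{sec:nonarith}), and the theorem follows by taking products (Section~\ref{sec:proof}).

Section~\ref{sec:further} answers the remaining questions of~\cite{HSLat}, which concern higher commutators and commutators of Heyting semilattices. Section~\ref{sec:open} lists some open problems.

\section{Categorical preliminaries}\label{sec:prelim}

Throughout, $\V$ is a semi-abelian variety. We refer to~\cite{BB} for background.

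\subsection*{Subalgebras}
We write $X\vee Y$ for the join of two subalgebras of an algebra $T$, and $X\normal T$ when $X$ is \defn{normal}, that is, a kernel. The normal closure of $X$ in $T$ is $X^T$. We say that $Z$ \defn{normalises} $X$ when $X\normal X\vee Z$.

A \defn{section} of an algebra is a quotient of one of its subalgebras. We abbreviate ``subdirectly irreducible'' to \defn{irreducible}: this means that there is a least non-zero normal subalgebra. The variety generated by an algebra $A$ is $\V(A)$. It is locally finite when $A$ is finite.

\subsection*{Higgins commutators}
The \defn{cosmash product} $X_1\diamond\dots\diamond X_n$ is the kernel of the canonical morphism from $X_1+\dots+X_n$ to the product of the $n$ coproducts obtained by omitting one summand. It preserves surjections in each variable. For subalgebras $X_i\subseteq T$, its image in $T$ is the \defn{Higgins commutator} $[X_1,\dots,X_n]$; see~\cite{Higgins,MM,HVdL}.

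The commutator consists of the values $t(\vec x_1,\dots,\vec x_n)$, with $\vec x_i$ in $X_i$, of those terms $t$ which vanish identically whenever one block of variables is set to zero. In particular, commutators preserve directed unions. We say that $X$ and $Y$ \defn{commute} when $[X,Y]=0$. Commuting subalgebras normalise each other, and normal subalgebras with zero intersection commute. We use the following rules from~\cite{MM} and~\cite[Propositions~2.21 and~2.22]{HVdL}.
\begin{enumerate}[(C1)]
\item Commutators are symmetric, monotone and preserved by direct images. They vanish when one argument is zero.
\item $[[X,Y],Z]\subseteq[X,Y,Z]$ and $[X,X,Y]\subseteq[X,Y]$.
\item $[X,Y\vee Z]=[X,Y]\vee[X,Z]\vee[X,Y,Z]$.
\item $X^T=X\vee[X,T]$, and $Z$ normalises $X$ if and only if $[X,Z]\subseteq X$.
\end{enumerate}

\subsection*{The conditions}
A \defn{point} over $B$ is a split epimorphism $T\to B$ with a chosen splitting, through which we regard $B$ as a subalgebra of $T$. The \defn{kernel functor} sends a point over $B$ to its kernel, and a point together with its kernel is a \defn{split extension}. A split extension with kernel $X$ is \defn{faithful} when every split extension with kernel $X$ admits at most one morphism to it which is the identity on $X$.

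\begin{definition}
Below, $X$, $Y$ and $Z$ range over the subalgebras of an algebra $T$ in $\V$, except in \CA, where they are arbitrary algebras.
\begin{itemize}
\item[\SH] If $X$, $Y\normal T$ commute, then $[X,Y,T]=0$.
\item[\SSH] If $X$ and $Y$ commute and $Z$ normalises both, then $[X,Y,Z]=0$.
\item[\W] If $X$ and $Y$ commute, then $[X,Y,Z]=0$.
\item[\NH] If $X$, $Y\normal T$, then $[X,Y]\normal T$~\cite{CGV}.
\item[\SP] Kernel functors reflect normal monomorphisms~\cite{Bourn04}.
\item[\AC] Kernel functors preserve binary joins of subobjects~\cite{acc}.
\item[\ToN] If $X\normal Y\normal T$, then $X\normal T$~\cite{HSLat}.
\item[\Ar] Congruence lattices are distributive~\cite{Pedicchio}.
\item[\NU] If $X\normal Y$ and $X\normal Z$, then $X\normal Y\vee Z$~\cite{BJK}.
\item[\Acc] Every split extension admits a morphism, which is the identity on the kernel, to a faithful one~\cite{BJ}.
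\item[\ACC] Every $X$ has a \defn{centraliser}, that is, a largest subalgebra of $T$ commuting with it. This is algebraic cartesian closedness~\cite{BGr12}.
\item[\NC] Every $X\normal T$ has a centraliser, which is normal in $T$.
\item[\CA] The canonical morphism $(X\diamond Y)\diamond Z\to X\diamond Y\diamond Z$ is an isomorphism~\cite{Cosmash}.
\end{itemize}
\end{definition}

We have given \SH, \SSH{} and \W{} in their commutator forms. These are equivalent to the original definitions by~\cite{HVdL,MFVdL}; see~\cite[Section~7]{HSLat}. By~\cite[Section~3]{HSLat}, \Ar{} holds if and only if $[X,X]=X$ for all $X$.

\begin{lemma}\label{lem:forms}
The following equivalences hold.
\begin{enumerate}
\item \AC{} holds if and only if $Z$ normalises $X\vee Y$ whenever it normalises $X$ and $Y$.
\item \SP{} holds if and only if $X\normal Y\vee Z$ whenever $X\normal Y$ and $Z$ normalises $X$ and $Y$.
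\item \ACC{} holds if and only if $[X,Y]=[X,Z]=0$ implies $[X,Y\vee Z]=0$.
\item \NC{} holds if and only if, for $X\normal T$, the equalities $[X,Y]=[X,Z]=0$ imply $[X,(Y\vee Z)^T]=0$.
\item \NU{} holds if and only if every $X\subseteq T$ has a \defn{normaliser}, that is, a largest subalgebra of $T$ in which it is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a point over $B$ and $X$ a subalgebra of its kernel. Then $X\vee B$ is a subpoint with kernel $X^{X\vee B}$. So subpoints correspond to the subalgebras of the kernel that are normalised by $B$. A subpoint is normal if and only if its kernel is normal in $T$~\cite[Chapter~6]{BB}. This gives the ``if'' parts of (1) and (2).

For the converses, consider the point $T\times Z\to Z$ split by the diagonal $\Delta$. The first projection maps the normal closure of $X\times 0$ in $(X\times0)\vee\Delta Z$ isomorphically onto $X^{X\vee Z}$. Hence $\Delta Z$ normalises $X\times 0$ if and only if $Z$ normalises $X$. Now apply \AC{} or \SP{} to the subpoints determined by $X\times0$ and $Y\times0$, and project to $T$.

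The last three statements hold because commutators preserve directed unions.
\end{proof}

We say that a single algebra satisfies one of these conditions when the corresponding statement about subalgebras holds inside it.

\section{The implications}\label{sec:implications}

\begin{proposition}\label{prop:implications}
The implications of Theorem~\ref{thm:main} hold in every semi-abelian variety.
\end{proposition}
\begin{proof}
We first list those that we take from the literature.
\begin{itemize}
\item $\W\To\SSH\To\SH$ and $\Ar\To\SH$ are in~\cite{MFVdL}, and $\SP\To\SH$ is in~\cite{BG}.
\item $\Ar\To\NH$ and $\ToN\To\SP$, \NH{} are in~\cite[Sections~3 and~5]{HSLat}.
\item \AC{} implies \SP, \SSH, \NH{} and, for varieties, \ACC{}~\cite[Section~6]{acc}.
\item \Acc{} implies \SH{} and \NC{}~\cite{BJ,Bourn11,Gray14}.
\item The existence of normalisers implies \Acc{}~\cite{BGr15}.
\end{itemize}

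Assume \NU. Then \SP{} follows at once from Lemma~\ref{lem:forms}, and hence \SH{} holds. If $X$ and $Y$ commute and $Z$ normalises both, then both are normal in $X\vee Y\vee Z$, so \SH{} gives $[X,Y,Z]=0$. This is \SSH. If $X$ commutes with $Y$ and with $Z$, then it is normal in $X\vee Y\vee Z$. There it has a centraliser by \NC, so it commutes with $Y\vee Z$. This is \ACC.

Assume \W. Then \ACC{} follows from (C3). If $[X,Y]=0$, then $[X,[Y,T]]\subseteq[X,Y,T]=0$, so the centraliser of $X$ contains $Y\vee[Y,T]=Y^T$. This gives \NC.

Assume \CA. Taking images gives $[X,Y,Z]=[[X,Y],Z]$ for all subalgebras. This yields \W, as was observed in~\cite{Vienne}. If $Y$ and $Z$ normalise $X$, then
\[
[X,Y\vee Z]\subseteq X\vee[[X,Y],Z]\subseteq X,
\]
which is \NU. If $Z$ normalises $X$ and $Y$, then
\[
[X\vee Y,Z]\subseteq X\vee Y\vee[[X,Z],Y]\subseteq X\vee Y,
\]
which is \AC. Finally, if also \Ar{} holds and $X\normal Y\normal T$, then
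\[
[X,T]=[[X,X],T]=[[X,T],X]\subseteq[Y,X]\subseteq X,
\]
which is \ToN; compare~\cite[Section~4]{HSLat}.
\end{proof}

Call a set of conditions \defn{closed} when it is closed under these implications.

\begin{lemma}\label{lem:count}
There are $161$ closed sets. Those containing \CA{} are the full set, the complement of $\{\Ar\}$ and the complement of $\{\Ar,\ToN\}$.
\end{lemma}
\begin{proof}
The second claim is clear, because \CA{} implies everything except \Ar{} and \ToN. The closed sets without \SH{} are the $8$ subsets of $\{\NH,\ACC,\NC\}$.

To form a closed set with \SH{} and without \CA, first choose which of \SP, \SSH, \Acc, \NH, \ACC{} and \NC{} are present. The pair \Acc, \NC{} has three possible states: neither, \NC{} only, or both. Each of \AC, \NU, \W, \ToN{} and \Ar{} whose consequences are all present may then be added or not. We sum over the four choices for \SP{} and \NH.

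If \SSH{} and \ACC{} are not both present, which happens in three ways, each state contributes $1+1+2+4=8$. This gives $72$ sets. If both are present, the three states contribute
\[
1+1+2+8=12,\qquad 2\cdot12=24,\qquad 2(1+2+2+16)=42.
\]
The total is $3+8+72+78=161$.
\end{proof}

\section{Reductions}\label{sec:reductions}

\begin{lemma}\label{lem:irreducible}
A variety satisfies \SSH, \W, \ACC{} or \NC{} as soon as its irreducible members do. For \SSH, it suffices to consider triples $X$, $Y$, $Z$ which generate an irreducible member.
\end{lemma}
\begin{proof}
In each case the hypotheses are preserved by surjections, and the conclusion says that a commutator vanishes. By (C1), this can be tested in the irreducible quotients of $T$. For \SSH{} we may take $T=X\vee Y\vee Z$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $A$ be finite. Then $\V(A)$ satisfies \ToN, \NU{} or \AC{} as soon as all subalgebras of finite powers of $A$ do.
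\end{lemma}
\begin{proof}
Inverse image along a surjection preserves joins, and it preserves and reflects normality. So each of these conditions passes to quotients, and hence to all finite members of $\V(A)$.

Any member $T$ is the directed union of its finite subalgebras $F$. By (C4), the hypotheses pass from $X$, $Y$, $Z$ to $X\cap F$, $Y\cap F$, $Z\cap F$. The conclusions pass back to $T$, since joins and commutators preserve directed unions.
\end{proof}

\begin{lemma}\label{lem:product}
If $A_1$ and $A_2$ are finite $\Omega$-groups, possibly of different signatures, then there is a finite $\Omega$-group $A$ such that the profile of $\V(A)$ is the intersection of the profiles of $\V(A_1)$ and $\V(A_2)$.
\end{lemma}
\begin{proof}
Let $A$ be the group $A_1\times A_2$, with the two projections as unary operations. Let each operation of $A_i$ act on the $i$-th factor and take the value zero in the other. The identities of $A$ split every member of $\V(A)$ into a member of $\V(A_1)$ and a member of $\V(A_2)$, so that $\V(A)\simeq\V(A_1)\times\V(A_2)$. All thirteen conditions are invariant under equivalence and are checked componentwise in a product of categories.
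\end{proof}

\section{Expanded Boolean rings}\label{sec:boolean}

An \defn{expanded Boolean ring} is a Boolean ring, with no unit in its signature, equipped with further operations which preserve $0$. In this section $A$ is a finite expanded Boolean ring and $\V=\V(A)$.

This is an arithmetical variety of $\Omega$-groups. By Jónsson's Lemma~\cite{Jonsson}, its irreducible members are isomorphic to sections of $A$. Normal subalgebras are in particular ring ideals. Commuting subalgebras have zero intersection, since $a=a^2$.

\subsection*{A test for normality}
A \defn{character} is a non-zero ring homomorphism to $\F$. Suppose that two characters $\omega$, $\omega'$ have the same non-zero restriction to a ring ideal $X$. Then they are equal: choosing $x\in X$ with $\omega(x)=1$, we get $\omega(t)=\omega(tx)=\omega'(tx)=\omega'(t)$.

\begin{lemma}\label{lem:test}
Let $T\in\V$ be finite and let $(\varphi_i)$ be a family of morphisms on $T$ whose kernels have zero intersection. Let $X\subseteq T$ be a subalgebra with $\varphi_iX\normal\varphi_iT$ for all $i$. The following are equivalent:
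\begin{enumerate}[\upshape(i)]
\item $X\normal T$;
\item $X$ is a ring ideal of $T$;
\item any two characters of $T$ with the same non-zero restriction to $X$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
We have seen that (i) $\To$ (ii) $\To$ (iii). Condition (iii) says that every atom of $X$ is an atom of $T$, which implies (ii). Assume (ii). The finite lattice of ring ideals of $T$ is distributive, so
\[
X=\bigcap_i(X+\ker\varphi_i)=\bigcap_i\varphi_i^{-1}(\varphi_iX)
\]
is an intersection of normal subalgebras.
\end{proof}

\begin{corollary}\label{cor:ToN}
If $A$ satisfies \ToN, then so does $\V$.
\end{corollary}
\begin{proof}
Let $X\normal Y\normal T\subseteq A^I$ with $I$ finite. For $t\in T$ and $x\in X$ we have $tx\in Y$, so $tx=(tx)x\in X$. Apply Lemma~\ref{lem:test} to the projections $T\to A$, and then Lemma~\ref{lem:finite}.
\end{proof}

\subsection*{Algebraic coherence}

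\begin{theorem}\label{thm:AC}
Suppose that whenever an irreducible member $D$ of $\V$ is generated by subalgebras $X$, $Y$, $Z$ such that $Z$ normalises $X$ and $Y$, we have
\[
Z=D\qquad\text{or}\qquad Z\subseteq X\qquad\text{or}\qquad Z\subseteq Y.
\]
Then $\V$ is algebraically coherent. In particular, this is so when every irreducible member has a largest proper subalgebra.
\end{theorem}
\begin{proof}
Let $T=X\vee Y\vee Z$ be finite, with $Z$ normalising $X$ and $Y$, and put $K=X\vee Y$. By Lemma~\ref{lem:finite}, it suffices to prove that $K\normal T$. In an irreducible quotient of $T$, the image of $K$ is either a join of two normal subalgebras or the whole quotient, so it is normal. By Lemma~\ref{lem:test}, it remains to prove that two characters $\omega$, $\omega'$ of $T$ with the same non-zero restriction to $K$ are equal.

Let $\varphi\colon T\to D$ be the quotient by the largest normal subalgebra contained in $\ker\omega$, and write $\omega=\lambda\varphi$. Then $\lambda$ is non-zero on every non-zero normal subalgebra of $D$. Each of these therefore contains the atom on which $\lambda$ is $1$, so $D$ is irreducible. Define $\psi\colon T\to D'$ and $\lambda'$ from $\omega'$ in the same way.

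Call a subalgebra $S\subseteq T$ \emph{full} if $\varphi S=D$ and $\omega=\omega'$ on $S$. We observe two things.
\begin{enumerate}[(a)]
\item If $\varphi Z\neq D$, then $\varphi K=D$ by hypothesis, so $K$ is full.
\item If $\varphi Z=D$ and $\varphi X\neq0$, then $X\vee Z$ is full. Indeed, $\varphi X\normal D$, so $\omega$ is non-zero on $X$, and $X$ is a ring ideal of $X\vee Z$. The same holds with $Y$ in place of $X$.
\end{enumerate}
Since $\varphi K\neq0$, a full subalgebra exists.

If $S$ is full, then $\varphi(S\cap\ker\psi)$ is normal in $D$ and is killed by $\lambda$, so it is zero. Hence $\varphi=\theta_S\psi$ on $S$ for a surjection $\theta_S\colon\psi S\to D$. It follows that $|D|\leq|D'|$, and by symmetry $|D|=|D'|$. So for every full $S$ we have $\psi S=D'$, the map $\theta_S$ is an isomorphism, and $\lambda\theta_S=\lambda'$. It now suffices to show that $\varphi=\theta_S\psi$ on all of $T$ for some full $S$.

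Suppose first that $\varphi Z=D$. Choose a full $S\supseteq Z$ as in (b), and put $\theta=\theta_S$. Then $\varphi=\theta\psi$ on $Z$, and $\psi Z=D'$. If $\varphi X\neq0$, then $X\vee Z$ is full, and $\theta_{X\vee Z}=\theta$ because the two agree on $\psi Z$. If $\varphi X=0$, then $\omega'$ vanishes on $X$. So $\lambda'$ vanishes on the normal subalgebra $\psi X$ of $D'$, and $\psi X=0$. In both cases $\varphi=\theta\psi$ on $X$. The same holds on $Y$, and hence on $T$. The case $\psi Z=D'$ is symmetric.

Finally, suppose that $\varphi Z\neq D$ and $\psi Z\neq D'$. Identify $D'$ with $D$ through $\theta_K$, so that $\varphi=\psi$ on $K$. Let $z\in Z$ and put $d=\varphi z+\psi z$. For $x\in X$ we have $zx\in X$, so
\[
d\,\varphi(x)=\varphi(zx)+\psi(zx)=0.
\]
Likewise, $d$ annihilates $\varphi Y$. By hypothesis, each of $\varphi z$ and $\psi z$ lies in $\varphi X$ or in $\varphi Y$. Hence $d=d^2=0$. So $\varphi=\psi$ on $Z$, and therefore on $T$.
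\end{proof}

\section{Rule algebras}\label{sec:rules}

Almost all our examples come from the following construction.

\begin{definition}
Let $\Sigma$ be a finite set of \defn{sorts}. A \defn{rule} is an expression $u_1\cdots u_k\to p$ with $k\geq1$ and $u_i$, $p\in\Sigma$; repetitions are allowed. The \defn{rule algebra} of a finite set of rules is the vector space $A=\F^\Sigma$, with basis $(\delta_p)_{p\in\Sigma}$, equipped with the projections $a\mapsto a_p\delta_p$ and, for each rule $u_1\cdots u_k\to p$, the multilinear operation
\[
(a^1,\dots,a^k)\mapsto a^1_{u_1}\cdots a^k_{u_k}\,\delta_p .
\]
It is \defn{Boolean} when its rules include $pp\to p$ for every $p$. In that case the sum of the corresponding operations makes $A$ an expanded Boolean ring.
\end{definition}

Each $T\in\V(A)$ is the direct sum of its subspaces $T_p$ of elements of sort $p$. A subspace is normal if and only if each multilinear operation takes its value in it whenever one of the arguments lies in it.

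A \defn{monomial} is a composite of the multilinear operations. The commutator $[X_1,\dots,X_n]$ is spanned by the values of the monomials whose arguments are taken from the $X_i$, each $X_i$ being used at least once. Indeed, every term is a sum of monomials, and inclusion--exclusion over the blocks of variables that are set to zero removes those monomials which omit a block.

The subalgebras of $A$ are the spaces $\F^H$, where $H\subseteq\Sigma$ is closed under the rules. We identify them with the sets $H$. A subset $N\subseteq H$ is normal in $H$ if and only if every rule whose premises all lie in $H$, at least one of them in $N$, has its conclusion in $N$. The section $H/N$ is then $\F^D$ with $D=H\setminus N$, where the rules with all their letters in $D$ act as before and the others act as zero. In particular, \emph{a section is determined by its set of sorts $D$}, and we identify it with this set.

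\subsection*{Action accessibility and normalisers}
For the rest of this section, $A$ is a Boolean rule algebra. Let $f$, $g\colon T\to D$ be two morphisms in $\V(A)$ into a section of $A$. For a subalgebra $S\subseteq T$, let $G(S)$ be the set of sorts $p$ such that the coordinates $f_p$, $g_p\colon S\to\F$ are equal and non-zero.

\begin{lemma}\label{lem:glue}
The set $fS\setminus G(S)$ is a normal subalgebra of $fS$. If $X\normal S$, then $G(X)=G(S)\cap fX$.
\end{lemma}
\begin{proof}
We claim that $fS\setminus G(S)=f(S\cap\ker g)$. The right-hand side clearly avoids $G(S)$. Conversely, let $p\in fS\setminus G(S)$. The non-zero linear form $f_p$ differs from $g_p$ on $S$, so there is $s\in S$ with $f_p(s)=1$ and $g_p(s)=0$. The component of $s$ of sort $p$ lies in $\ker g$ and is sent to $\delta_p$ by $f$.

The second statement holds because the non-zero coordinates are characters and $X$ is a ring ideal of $S$.
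\end{proof}

\begin{theorem}\label{thm:AANU}
Let $A$ be a Boolean rule algebra with the following property:
\begin{itemize}
\item[$(*)$] in an irreducible section of $A$, no non-zero normal subalgebra commutes with a non-zero subalgebra.
\end{itemize}
Then $\V(A)$ is action accessible. If moreover $A$ satisfies \NU, then so does $\V(A)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:irreducible}, the variety satisfies \NC.

\emph{Action accessibility.} Let $\alpha\colon E\to B$ be a point with kernel $X$, and let $C\normal E$ be the centraliser of $X$. Since $C\cap X=0$, the map $\alpha$ is injective on $C$. Put $K=C\cap B$, which is normal in $B$. The normal subalgebra $C\cap\alpha^{-1}(K)$ of $E$ contains $K$ and is mapped injectively into $K$ by $\alpha$, so it equals $K$. Thus $K\normal E$, and $E'=E/K$ is a split extension of $B'=B/K$ with kernel $X$. We show that it is faithful.

First note that if $L\normal E'$ and $L\cap X=0$, then $L\cap B'=0$. Indeed, the inverse image of $L$ in $E$ is normal and has zero intersection with $X$, so it lies in $C$.

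Let $h$, $h'\colon E_0\to E'$ be morphisms of split extensions which are the identity on $X$. Let $\pi\colon E'\to D$ be an irreducible quotient with $\pi X\neq0$, where $D$ is a section of $A$. Apply Lemma~\ref{lem:glue} to $f=\pi h$ and $g=\pi h'$. These agree on $X$, so $\pi X=G(X)\subseteq G(E_0)$. The normal subalgebras $\pi X$ and $fE_0\setminus G(E_0)$ of $fE_0$ are disjoint, so they commute. Since $\pi X\normal D$, property $(*)$ gives $fE_0=G(E_0)$. Similarly $gE_0=G(E_0)$, and therefore $f=g$.

Let $L$ be the intersection of the kernels of all these $\pi$. Then $L\cap X=0$. For $b$ in the base of $E_0$ we find $h(b)+h'(b)\in L\cap B'=0$. As $E_0$ is generated by $X$ and its base, $h=h'$.

\emph{Normality of unions.} By Lemma~\ref{lem:finite}, we may assume that $X\normal B$ and $X\normal C$, with $T=B\vee C\subseteq A^I$ and $I$ finite. Since $A$ satisfies \NU, each projection of $X$ to $A$ is normal in the corresponding projection of $T$. Every character of $T$ is a coordinate of one of these projections, and two coordinates with the same non-zero restriction to $X$ have the same sort. By Lemma~\ref{lem:test}, it thus suffices to take two projections $f$, $g\colon T\to A$ and a sort $p\in G(X)$, and to prove that $p\in G(T)$.

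By Lemma~\ref{lem:glue}, the set $fX\setminus G(X)=fX\cap(fB\setminus G(B))$ is normal in $fB$. It is likewise normal in $fC$, and hence in $fT$. Let $M$ be the largest normal subalgebra of $fT$ not containing $p$, and put $D=fT\setminus M$. Every non-zero normal subalgebra of the section $D$ contains $p$, so $D$ is irreducible. Since $fX\setminus G(X)\subseteq M$, the non-zero normal subalgebra $fX\cap D$ of $D$ lies in $G(X)\subseteq G(B)$.

Now $fX\cap D$ and the image of $fB\setminus G(B)$ in $D$ are disjoint normal subalgebras of $fB\cap D$, so they commute. By $(*)$, the latter is zero. Arguing in the same way for $C$, we obtain
\begin{equation}\label{eq:glued}
fB\cap D\subseteq G(B)\qquad\text{and}\qquad fC\cap D\subseteq G(C).
\end{equation}
These two sets generate the section $D$ and lie in the subalgebra $gT$ of $A$, so $D\subseteq gT$.

Define $M'$ and $D'$ from $g$ in the same way. Because $D\subseteq gT$, the set $M'\cap D$ is normal in the section $D$. It does not contain $p$, so it is empty, and $D\subseteq D'$. By symmetry, $D=D'$. Thus $f$ and $g$ induce two morphisms from $T$ to the same algebra $D$. They agree on $B$ and on $C$, by~\eqref{eq:glued} and its analogue for $g$. Hence they are equal, and $p\in G(T)$.
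\end{proof}

\section{The arithmetical examples}\label{sec:arith}

We say that a variety \defn{isolates} a condition $Q$ when it fails $Q$ but satisfies every condition, other than \CA, from which $Q$ cannot be reached through the one-premise implications of Theorem~\ref{thm:main}. In this section and the next, we isolate each of the thirteen conditions.

A word such as $xy$, when it is not the premise of a rule, denotes the set of its letters. Table~\ref{tab} defines eight Boolean rule algebras on the sorts $x$, $y$, $z$. The rules $pp\to p$ are left implicit. The third and fourth columns are read off directly from the rules.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{3.1cm}|p{1.7cm}|p{2.9cm}|p{2.1cm}}
$Q$ & rules & proper non-zero subalgebras & all $X\normal S$ with $0\neq X\neq S$ & to be verified\\\hline
\ToN & $y\to x$, $z\to y$, $xz\to y$ & $x$, $xy$ & $x\normal xy$;\ $xy\normal xyz$ & \W, \AC, \NU\\\hline
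\W & $z\to x$, $z\to y$, $xz\to z$, $yz\to z$ & $x$, $y$, $xy$ & $x,y\normal xy$ & \ToN, \AC, \NU\\\hline
\NC & $z\to x$, $z\to y$, $yz\to z$ & $x$, $y$, $xy$ & $x,y\normal xy$;\ $x\normal xyz$ & \ToN, \AC\\\hline
\NU & $y\to x$, $z\to x$, $xyz\to y$, $xyz\to z$ & $x$, $xy$, $xz$ & $x\normal xy$;\ $x\normal xz$ & \ToN, \W, \AC, \Acc\\\hline
\SP & $y\to x$, $z\to x$, $xyz\to y$ & $x$, $xy$, $xz$ & $x\normal xy$;\ $x\normal xz$;\ $xy\normal xyz$ & \W, \Acc\\\hline
\AC & $xy\to x$, $xy\to y$, $xz\to x$, $yz\to y$, $xyz\to z$ & all subsets & $x\normal xz$;\ $y\normal yz$ & \ToN, \W, \NU\\\hline
\SSH & $xz\to x$, $yz\to y$, $xyz\to z$ & all subsets & $x\normal xz$;\ $y\normal yz$;\ $x,y\normal xy$ & \ToN, \Acc, \ACC\\\hline
\ACC & $yz\to y$, $yz\to z$, $xyz\to x$, $xyz\to y$ & all subsets & $x,y\normal xy$;\ $x,z\normal xz$ & \ToN, \Acc, \SSH
\end{tabular}
\medskip
\caption{Eight algebras with eight elements}\label{tab}
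\end{table}

\begin{proposition}\label{prop:table}
The algebra $A$ in row $Q$ of Table~\ref{tab} generates a variety which isolates $Q$.
\end{proposition}
\begin{proof}
These varieties are arithmetical. By Proposition~\ref{prop:implications}, it suffices to show that $Q$ fails and that the conditions in the last column hold.

\emph{Failure of $Q$.} This is visible in $A$ itself.
\begin{itemize}
\item[\ToN] We have $x\normal xy\normal xyz$, but $x$ is not normal in $xyz$.
\item[\W] We have $[x,y]=0$, but the rules $xz\to z$ and $yz\to z$ give $[x,y,xyz]\neq0$.
\item[\NC] The centraliser of the normal subalgebra $x$ is $y$, which is not normal.
\item[\NU] The subalgebra $x$ is normal in $xy$ and in $xz$, but not in $xyz$.
\item[\SP] We have $x\normal xy$, and $xz$ normalises both, but $x$ is not normal in $xyz$.
\item[\AC] The subalgebra $z$ normalises $x$ and $y$, but not $xy$.
\item[\SSH] We have $[x,y]=0$, and $z$ normalises both, but $[x,y,z]\neq0$.
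\item[\ACC] The subalgebra $x$ commutes with $y$ and with $z$, but not with $yz$.
\end{itemize}

\emph{Transitivity of normality.} Outside rows \ToN{} and \SP, every $X$ in the fourth column has a single sort. So $A$ satisfies \ToN, and Corollary~\ref{cor:ToN} applies.

\emph{Irreducible members.} The proper non-zero quotients of subalgebras of $A$ have a single sort, with one exception. In row \NC{} there is the quotient $yz$ of $A$, whose only proper non-zero subalgebra is $y$. The non-zero subalgebras of $A$ are irreducible, except for $xy$ in rows \W, \NC, \SSH{} and \ACC, and $xz$ in row \ACC.

\emph{Commuting pairs.} In rows \ToN, \NU{} and \SP, any two non-zero subalgebras of an irreducible member intersect. In row \AC, any two distinct sorts form the premise of a rule whose conclusion is one of them. So in these four rows no two non-zero subalgebras of an irreducible member commute. This gives $(*)$ and, by Lemma~\ref{lem:irreducible}, condition \W.

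In the other rows, commuting pairs of non-zero subalgebras of an irreducible member occur only in $A$. They are $\{x,y\}$ and, in row \ACC, also $\{x,z\}$. In rows \W, \SSH{} and \ACC{} the algebra $A$ is simple, so $(*)$ holds. By Theorem~\ref{thm:AANU}, we have \Acc{} in every row except \NC.

In row \SSH, a non-zero subalgebra of an irreducible member commutes with at most one non-zero subalgebra, so \ACC{} holds by Lemma~\ref{lem:irreducible}. In row \ACC, a subalgebra which normalises both members of a commuting pair lies in their join. The three then do not generate $A$, so \SSH{} holds by the same lemma.

\emph{Normality of unions.} In rows \ToN, \W{} and \AC, no non-zero subalgebra is normal in two different larger ones. So $A$ satisfies \NU, and Theorem~\ref{thm:AANU} applies.

\emph{Algebraic coherence.} We use Theorem~\ref{thm:AC}. In rows \ToN, \W{} and \NC, every irreducible member has a largest proper subalgebra. In row \NU{} the only exception is $A$. Suppose there that $A=X\vee Y\vee Z$, where $Z$ normalises $X$ and $Y$ and is contained in neither. The fourth column shows that $X$, $Y\subseteq x$. Since $Z\neq0$, we have $x\subseteq Z$, and so $Z=A$.
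\end{proof}

\subsection*{Action accessibility}
Equationally linear Heyting semilattices isolate \Acc, by~\cite{EL}. Here is a finite example with a direct proof.

\begin{proposition}\label{prop:AA}
Let $A$ be the Boolean ring $\F^{\{x,y,z\}}$ with two unary operations: the map $\sigma$ which interchanges the coordinates $y$ and $z$, and the map $\tau$ given by $\tau(0)=0$ and $\tau(a)=\delta_x$ for $a\neq0$. Then $\V(A)$ isolates \Acc.
\end{proposition}
\begin{proof}
The subalgebras of $A$ form the chain
\[
0\subset X=\F\delta_x\subset X+\F(\delta_y+\delta_z)\subset A,
\]
and $X$ is the only proper non-zero normal subalgebra of any of them. So \ToN{} holds by Corollary~\ref{cor:ToN}. The subalgebras of every section form a chain, which gives \W{} by Lemma~\ref{lem:irreducible} and \AC{} by Theorem~\ref{thm:AC}.

Consider $E=\{(a,b)\in A^2\mid a+b\in X\}$, as a point over $A$ through the second projection and the diagonal $\Delta$. Its kernel is $X\times0$. The map $\sigma\times\sigma$ is an automorphism of this split extension which is the identity on the kernel. Any morphism $q$ to a faithful split extension which is the identity on the kernel must therefore satisfy $q=q(\sigma\times\sigma)$. So $q$ kills $\Delta(\delta_y+\delta_z)$. It then kills $\Delta\delta_x$, by applying $\tau$, and hence $(\delta_x,0)=(\delta_x,0)\,\Delta\delta_x$. This is a contradiction.
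\end{proof}

\subsection*{Cosmash associativity}

\begin{proposition}\label{prop:CA}
Let $A$ be the Boolean rule algebra on $x$, $y$, $z$ with rules $y\to x$ and $z\to x$. The variety $\V$ generated by the product of its subalgebras $Y=xy$ and $Z=xz$ isolates \CA.
\end{proposition}
\begin{proof}
The non-zero subalgebras of $A$ are $x$, $xy$, $xz$ and $xyz$, and all are normal in $A$. The irreducible sections are these and the single sorts, so $(*)$ holds. By Corollary~\ref{cor:ToN} and Theorem~\ref{thm:AANU}, $\V(A)$ satisfies \ToN{} and \NU, and so does its subvariety $\V$. By Jónsson's Lemma, the irreducible members of $\V$ are sections of $Y$ or of $Z$. Their subalgebras form chains, which gives \W{} and \AC{} as before.

Let $X=x$, and form cosmash products in $\V$. The algebra $X\diamond Y$ maps onto the commutator $[x,xy]=x$. Hence $(X\diamond Y)\diamond Z$ maps onto $X\diamond Z$, which maps onto $[x,xz]\neq0$. On the other hand, $Y$ is generated by $\delta_y$ and $Z$ by $\delta_z$, while no irreducible member of $\V$ has both sorts $y$ and $z$. So $Y$ or $Z$ has zero image in each irreducible quotient of $X+Y+Z$, and $X\diamond Y\diamond Z=0$.
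\end{proof}

\section{The non-arithmetical examples}\label{sec:nonarith}

The variety of $\F$-vector spaces isolates \Ar. For \NH{} and \SH{} we use two rule algebras which are not Boolean. This time all rules are listed:
\begin{align*}
A_{\mathrm{NH}}&:\quad\text{sorts $x$, $y$, $z$;}&& xx\to x,\quad zz\to z,\quad y\to x,\quad z\to y,\quad xz\to y;\\
A_{\mathrm{SH}}&:\quad\text{sorts $x$, $z$;}&& zz\to z,\quad z\to x,\quad xxz\to x.
\end{align*}

In both algebras, multiplication of $a$ by the scalar $b_z$ is given by a term, which we write $b\cdot a$. On sort $z$ it is the rule $zz\to z$. On sort $x$, first move $b_z$ to sort $x$ by the unary rules, and then apply $xx\to x$ or $xxz\to x$. On sort $y$, apply $y\to x$ to $a$ and then $xz\to y$.

The term $b\cdot a$ is linear in $a$. It satisfies the identities
\begin{equation}\label{eq:scalar}
b\cdot(b\cdot a)=b\cdot a,\qquad b\cdot f(a^1,\dots,a^k)=f(a^1,\dots,b\cdot a^i,\dots,a^k)
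\end{equation}
for each multilinear operation $f$ and each $i$. So for any $T$ in the variety and any $b\in T_z$, the image and the kernel of $b\cdot(-)$ are complementary normal subalgebras.

\begin{lemma}\label{lem:sections}
Let $A$ be $A_{\mathrm{NH}}$ or $A_{\mathrm{SH}}$. Every irreducible member $T$ of $\V(A)$ is isomorphic to a section of $A$, and every non-zero $b\in T_z$ acts on it as the identity.
\end{lemma}
\begin{proof}
If $0\neq b\in T_z$, then $b\cdot b=b\neq0$, so $b$ acts as the identity by irreducibility. Since $b\cdot b'=b'\cdot b$ on $T_z$, we have $T_z=0$ or $T_z=\{0,u\}$. For $A_{\mathrm{NH}}$, write $h\colon T_y\to T_x$ for the operation of the rule $y\to x$.

Suppose that $T_z=\{0,u\}$. Then $T_x$ is a Boolean ring, under the rule $xx\to x$ or under the rule $xxz\to x$ with last argument $u$. Its unit is the image of $u$. For $A_{\mathrm{NH}}$, the map $h$ is bijective, its inverse being the rule $xz\to y$ with last argument $u$. Every ring ideal $J$ of $T_x$ gives a normal subalgebra of $T$, namely $J$ for $A_{\mathrm{SH}}$ and $J\oplus h^{-1}J$ for $A_{\mathrm{NH}}$. By irreducibility $|T_x|\leq2$, so $T$ is $A$ or the section $z$.

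Suppose that $T_z=0$. For $A_{\mathrm{SH}}$, the algebra $T$ is then just a vector space, so it is the section $x$. For $A_{\mathrm{NH}}$, the normal subalgebras $T_x$ and $\ker h$ have zero intersection. If $T_x=0$, then $T$ is just a vector space, so it is the section $y$. Otherwise $h$ is injective, and the normal subalgebras $J\oplus h^{-1}J$ show that $|T_x|=2$. Then $T$ is $x$ or $xy$.
\end{proof}

\begin{proposition}\label{prop:NH}
The variety $\V(A_{\mathrm{NH}})$ isolates \NH.
\end{proposition}
\begin{proof}
Write $A=A_{\mathrm{NH}}$. The subalgebra $xy$ is normal in $A$. Its commutator $[xy,xy]$ is $x$, since every rule with conclusion $y$ has $z$ among its premises. But $x$ is not normal in $A$, because of the rule $xz\to y$. So \NH{} fails. It remains to prove \W{} and \NU.

The irreducible members are $A$, $xy$, $x$, $y$ and $z$. In the section $y$, all commutators vanish. In each of the others, the non-zero subalgebras share a sort $p$ with a rule $pp\to p$, so no two of them commute. Hence \W{} holds by Lemma~\ref{lem:irreducible}.

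By Lemma~\ref{lem:finite}, it now suffices to construct normalisers in $A^I$. A subalgebra $T\subseteq A^I$ is a triple of subspaces of the ring $\F^I$ such that
\[
T_z\subseteq T_y\subseteq T_x,\qquad T_xT_x\subseteq T_x,\qquad T_zT_z\subseteq T_z,\qquad T_xT_z\subseteq T_y.
\]
A subalgebra $N\subseteq T$ is normal if and only if
\[
T_xN_x\subseteq N_x,\qquad T_zN_z\subseteq N_z,\qquad T_zN_x\subseteq N_y,\qquad T_xN_z\subseteq N_y.
\]
The last inclusion follows from the first, since $tn=(tn)n\in N_xN_z\subseteq N_y$ for $t\in T_x$ and $n\in N_z$. Given $N$, put
\[
M_x=M_y=\{t\mid tN_x\subseteq N_x\},\qquad M_z=\{t\mid tN_z\subseteq N_z\text{ and }tN_x\subseteq N_y\}.
\]
These are subrings of $\F^I$ with $M_z\subseteq M_x$, so $M$ is a subalgebra of $A^I$. It contains $N$ as a normal subalgebra, and it contains every $T$ in which $N$ is normal.
\end{proof}

\begin{proposition}\label{prop:SH}
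The variety $\V(A_{\mathrm{SH}})$ isolates \SH.
\end{proposition}
\begin{proof}
Write $A=A_{\mathrm{SH}}$. Its subalgebras are $0$, $x$ and $A$, and all are normal. We have $[x,x]=0$ and $[x,x,A]\neq0$, so \SH{} fails. It remains to prove \ACC, \NC{} and \NH.

The irreducible members are $A$, $x$ and $z$. In each of them the subalgebras form a chain and are all normal. So \ACC{} and \NC{} hold by Lemma~\ref{lem:irreducible}.

Let $X$, $Y\normal T$, and put
\[
N=\sum_{b\in Y_z}b\cdot X+\sum_{b\in X_z}b\cdot Y .
\]
This is normal in $T$ by~\eqref{eq:scalar}. It lies in $[X,Y]$, because the term $b\cdot a$ vanishes when $a$ or $b$ does. Consider an irreducible quotient of $T/N$. If $Y_z$ has non-zero image in it, then $X$ has zero image, by Lemma~\ref{lem:sections}. The same holds with $X$ and $Y$ interchanged. Otherwise both images are concentrated in sort $x$. In every case the images of $X$ and $Y$ commute. Hence $[X,Y]=N$, which is normal.
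\end{proof}

\subsection*{The cosmash associative profiles}

\begin{proposition}\label{prop:three}
Each of the three closed sets containing \CA{} is the profile of a variety generated by a finite $\Omega$-group.
\end{proposition}
\begin{proof}
Boolean rings satisfy \Ar. They satisfy \CA{} because their cosmash product is the tensor product, as for commutative algebras~\cite{Cosmash}. So they have the full profile. Vector spaces over $\F$ satisfy \CA{} and \ToN, but not \Ar.

Let $A$ be the rule algebra on $x$, $y$ whose only rule is $xx\to y$. In $\V(A)$, monomials with three or more arguments vanish, and those with two arguments have sort $y$. Hence $(X\diamond Y)\diamond Z=0=X\diamond Y\diamond Z$, and \CA{} holds. In $A\times A$, we have
\[
\Delta A\normal\Delta A+(y\times y)\normal A\times A.
\]
But $\Delta A$ is not normal in $A\times A$, since the operation $xx\to y$ sends $(\delta_x,\delta_x)$ and $(\delta_x,0)$ to $(\delta_y,0)$. So \ToN{} fails, and with it \Ar.
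\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Profiles are closed by Proposition~\ref{prop:implications}, and Lemma~\ref{lem:count} counts the closed sets. Let $\Pi$ be a closed set. If it contains \CA, then Proposition~\ref{prop:three} applies.

Suppose that it does not. For each $Q\notin\Pi$, Sections~\ref{sec:arith} and~\ref{sec:nonarith} provide a variety $\V_Q$ which isolates $Q$ and is generated by a finite $\Omega$-group. As $\Pi$ is closed, $Q$ cannot be reached from any member of $\Pi$. So $\V_Q$ satisfies all of $\Pi$ and fails $Q$. The intersection of the profiles of these varieties is therefore $\Pi$, and we conclude by Lemma~\ref{lem:product}.
\end{proof}

Corollary~\ref{cor:main} follows by inspection. Its first item is witnessed by row \SSH{} of Table~\ref{tab}. That variety is strongly protomodular, so it is also a Moore category in the sense of~\cite{Rodelo} which fails \SSH.

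\begin{remark}
In Proposition~\ref{prop:implications}, the assumption that $\V$ is a variety serves only to produce centralisers and normalisers as directed unions. The relations between the ten conditions other than \ACC, \NC{} and \Acc{} are thus the same for arbitrary semi-abelian categories as for finitely generated varieties.
\end{remark}

\section{Higher commutators and Heyting semilattices}\label{sec:further}

Three further questions are asked in~\cite[Section~10]{HSLat}. The first two concern the condition $\NH^n$, which says that $n$-ary Higgins commutators of normal subobjects are normal.

\subsection*{The conditions $\NH^n$}
The first question is whether \AC{} implies $\NH^n$. It does, as a consequence of published results. Simeu and Van der Linden~\cite{SVdL} proved that, under \AC, an $n$-ary commutator of normal subobjects is a join of nested binary commutators of those subobjects. These are normal by \NH, and so is their join.

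The second question is how consecutive conditions $\NH^n$ are related.

\begin{proposition}
For $n\geq2$, neither of $\NH^n$ and $\NH^{n+1}$ implies the other.
\end{proposition}
\begin{proof}
Let $A$ be the rule algebra on the sorts $x$, $y$, $u$, $v$, $w$ whose only rules are
\[
x^n\to w,\qquad yw\to v,\qquad yxx\to u,\qquad ux^{n-2}\to v.
\]
We show that $\V(A)$ fails $\NH^n$, and satisfies $\NH^{n+1}$ and, if $n\geq3$, also $\NH^{n-1}$. This implies the statement.

The subalgebra $K=xuvw$ is normal in $A$. Its $n$-ary commutator $[K,\dots,K]$ is $w$, which is not normal in $A$. So $\NH^n$ fails.

A non-zero monomial with more than $n$ arguments has sort $v$, or possibly sort $u$ when $n=2$. No rule has $v$ as a premise, and for $n=2$ the only rule with $u$ as a premise is unary. So all $(n+1)$-ary commutators are normal.

Now let $n\geq3$ and $C=[K_1,\dots,K_{n-1}]$ with $K_i\normal T$. Write the operations by juxtaposition, with the letter $a$ for elements of sort $x$ and $b$ for those of sort $y$. The operations are symmetric in their arguments of sort $x$, and
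\begin{equation}\label{eq:rewrite}
b(a_1\cdots a_n)=(ba_1a_2)a_3\cdots a_n .
\end{equation}
The space $C$ is spanned by monomials of sorts $u$, $v$ and $w$, in which each argument is assigned to some $K_i$ and each $K_i$ is used. We must show that any operation applied to such a monomial takes its value in $C$. For sort $v$ there is nothing to prove.

In a monomial $a_1\cdots a_n$ of sort $w$, two arguments are assigned to the same $K_i$, say $a_1$ and $a_2$. For any $b\in T_y$ we have $ba_1a_2\in K_i$, so the right-hand side of~\eqref{eq:rewrite} lies in $C$.

A monomial $ba_1a_2$ of sort $u$ can occur only when $n\leq4$. Let $a_3$, \dots, $a_n\in T_x$. If $n=3$, then $b$ and one of $a_1$, $a_2$ are assigned to different $K_i$, so the left-hand side of~\eqref{eq:rewrite} lies in $C$. If $n=4$, then $b$, $a_1$ and $a_2$ are assigned to three different $K_i$, and $(ba_1a_2)a_3a_4=(ba_3a_4)a_1a_2$ lies in $C$.
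\end{proof}

\subsection*{Commutators in $\HSLat$}
The third question is whether the commutator of two sub-Heyting semilattices $X$ and $Y$ is generated by the elements
\begin{equation}\label{eq:gens}
(x\to y)\to y\quad\text{and}\quad(y\to x)\to x\qquad(x\in X,\ y\in Y),
\end{equation}
where the arrow now denotes implication. The answer depends on the meaning of ``generated''.

\begin{proposition}
In $\HSLat$, the elements~\eqref{eq:gens} generate $[X,Y]$ as a filter of the subalgebra $X\vee Y$. They need not generate it as a subalgebra.
\end{proposition}
\begin{proof}
The commutator is the smallest normal subalgebra, that is, filter, of $X\vee Y$ modulo which $X$ and $Y$ commute. By~\cite[Section~6]{HSLat}, two subalgebras commute if and only if all the elements~\eqref{eq:gens} equal $1$. This proves the first claim.

For the second, let $H$ be the Heyting semilattice of up-sets of the poset $\{p,q,r,s\}$ whose strict inequalities are $p<r$, $q<r$ and $q<s$. Its elements are $\emptyset$, $r$, $s$, $rs$, $pr$, $prs$, $qrs$ and $1$. Take $X=\{\emptyset,rs,1\}$ and $Y=\{s,1\}$. They generate $H$, since
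\[
s\to\emptyset=pr,\qquad pr\cap rs=r,\qquad pr\to r=qrs,\qquad qrs\to rs=prs.
\]
The elements~\eqref{eq:gens} take the values $s$, $rs$ and $1$, and these form a subalgebra. The filter they generate is $\{s,rs,prs,qrs,1\}$, which is larger.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{}
Theorem~\ref{thm:main} says which profiles occur, but not how to find the profile of a given variety. Is there an algorithm which computes the profile of $\V(A)$ from a finite algebra $A$ generating a semi-abelian variety?

\subsection{}
Our list does not include action representability or local algebraic cartesian closedness. These ask for objects which need not be subalgebras of the given ones, so they are beyond the reach of the criteria used here. What is the complete list of profiles once they are added?

\subsection{}
Which subsets of $\{2,3,\dots\}$ arise as the set of all $n$ for which a given semi-abelian variety satisfies $\NH^n$?

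\end{document}
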